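\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{property}{Property}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathrm E}
\newcommand{\Prob}{\mathrm P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\tolaw}{\xrightarrow{\ \mathcal D\ }}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{An elementary proof of the limit theorems\\ for increment ratios of Gaussian paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

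\begin{document}
\maketitle

\begin{abstract}
The central limit theorem of Bardet and Surgailis for the increment ratio (IR) statistic of a nonstationary Gaussian process is given a short proof under its original assumptions. The increments are compared with independent groups of increments by Gaussian interpolation. Because the ratio is an even function, the error is bounded by a product of two Frobenius norms, and Lindeberg's theorem then applies. No Hermite expansion, diagram formula, Malliavin calculus or fourth moment theorem is used. The same interpolation gives almost sure convergence under a weaker assumption than before. A short proof of the IR theorem for diffusions, with a better rate, is added.
\end{abstract}

\noindent{\it AMS subject classifications:} Primary 60F05, 60G15; secondary 60G17, 62F12.\\
{\it Keywords:} Increment ratio; Breuer--Major theorem; Gaussian interpolation; Tangent process; Fractional Brownian motion.

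\section{Introduction and the main results}

Many estimators of the roughness of a Gaussian path are averages of a nonlinear function of its increments. Their asymptotic normality is usually drawn from a version of the theorem of Breuer and Major (1983), extended to vectors by Arcones (1994). The classical proof expands the function in Hermite polynomials and estimates moments of all orders by the diagram formula. The modern proof keeps the expansion and uses the fourth moment theorem of Nualart and Peccati (2005) or the Malliavin--Stein method (Nourdin {\it et al.}, 2011). See Mansanarez {\it et al.} (2026) for a recent account.

This paper concerns the increment ratio statistic of Bardet and Surgailis (2011). Let $p\in\{1,2\}$. For a sequence $Z$ put
\[
\Delta^p_jZ:=\sum_{i=0}^p(-1)^{p-i}\binom pi Z(j+i),
\]
and for a process $X=(X_t,\,t\in[0,1])$ let $\Delta^{p,n}_jX$ be this difference for $Z(i)=X_{i/n}$. The statistic is
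\begin{equation}\label{R}
R^{p,n}:=\frac1{n-p}\sum_{k=0}^{n-p-1}\eta_k,\qquad
\eta_k:=\psi\big(\Delta^{p,n}_kX,\Delta^{p,n}_{k+1}X\big),\qquad
\psi(x_1,x_2):=\frac{|x_1+x_2|}{|x_1|+|x_2|},
\end{equation}
with $\psi(0,0):=1$. The function $\psi$ takes values in $[0,1]$. It is even, scale invariant, and continuous off the origin.

Let $B_H$ be a standard fractional Brownian motion (fBm) with parameter $H\in(0,1)$. Put $W^H_j:=(\Delta^p_jB_H,\Delta^p_{j+1}B_H)$ and
\begin{equation}\label{LS}
\Lambda_p(H):=\E\psi(W^H_0),\qquad
\Sigma_p(H):=\sum_{j\in\Z}\cov\big(\psi(W^H_0),\psi(W^H_j)\big).
\end{equation}
If $\rho_p(H)$ is the correlation between the coordinates of $W^H_0$, then $\Lambda_p(H)=\lambda(\rho_p(H))$, where
\begin{equation}\label{lambda}
\lambda(r)=\frac1\pi\arccos(-r)+\frac1\pi\sqrt{\frac{1+r}{1-r}}\,\log\frac2{1+r}.
\end{equation}

The main theorem of Bardet and Surgailis (2011), their Theorem 4.2, treats a Gaussian process that looks like a multiple of $B_{H(t)}$ near each time $t$. It states that
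\begin{equation}\label{CLT}
\sqrt n\Big(R^{p,n}-\int_0^1\Lambda_p(H(t))\dd t\Big)\tolaw
\mathcal N\Big(0,\int_0^1\Sigma_p(H(t))\dd t\Big).
\end{equation}
Their Theorem 4.1 is the corresponding almost sure convergence. The increments need not be stationary, and in \eqref{CLT} their correlations are square summable but need not be summable. Both proofs are sketched in that paper and completed in Bardet and Surgailis (2013). They rest on a Breuer--Major theorem for triangular arrays and on a moment inequality, each obtained from the diagram formula.

We prove both theorems in full (Theorems \ref{as} and \ref{clt} below). The idea is as follows. Cut the pairs of increments into long groups and make the groups independent. This changes their covariance matrix $\Gamma$ by a matrix $D$. In Frobenius norm, $\|\Gamma\|=O(\sqrt n)$ and $\|D\|=o(\sqrt n)$. After $\psi$ is smoothed, Gaussian interpolation bounds the change in the characteristic function of the normalized sum by a multiple of $n^{-1}\E|G^\top DG|$, where $G$ is the gradient of the sum. Since $\psi$ is even, $G$ is centered, and so
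\begin{equation}\label{idea}
\E|G^\top DG|\le\E\,G^\top|D|G=\tr\big(|D|\Cov G\big)\le C\|D\|\,\|\Gamma\|=o(n),
\qquad |D|:=(D^2)^{1/2}.
\end{equation}
This reduces \eqref{CLT} to the central limit theorem for bounded independent variables. Only covariances of two summands, or of their gradients, are ever estimated.

\begin{remark}
Several ingredients are classical. The interpolation goes back to Slepian (1962). Lemma \ref{cov}(ii) is a weak form of the inequalities of Gebelein (1941) and Arcones (1994, Lemma 1). Lemma \ref{comp}(ii) is a form of Gaussian concentration, and Bobkov {\it et al.} (2001) give a related proof. Property \ref{tangent} and the separation of the bias from the fluctuation follow Bardet and Surgailis (2011). What we need of all these is proved below.

Malevich (1969) and Cuzick (1976) approximated stationary Gaussian processes by finitely dependent ones in order to count zeros. Newman (1980) compared characteristic functions with those of independent blocks for associated variables. Closest in technique are the second order Poincar\'e inequality of Chatterjee (2009) and the work of Nourdin {\it et al.} (2019), who combine Gebelein's inequality with the Malliavin--Stein method for stationary sequences and also exploit evenness. These last two papers compare the sum directly with a normal law, and must therefore control the variance of a bilinear form in gradients. A comparison with independent groups needs only the first moment bound \eqref{idea}. We have not found this argument in the literature.
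\end{remark}

Section \ref{general} proves the limit theorems for arrays of Gaussian vectors, and Section \ref{gauss} applies them to $R^{p,n}$. Section \ref{diffu}, which is independent of both, treats diffusions. Three routine computations are collected in Section \ref{annexe}. The letter $C$ denotes constants that may vary and do not depend on the sample size, and $C_f$ may also depend on a function $f$. For a matrix, $\|A\|^2:=\sum_{i,j}A_{ij}^2$.

\section{Some asymptotic results}\label{general}

Fix $K\ge1$. Call a centered Gaussian vector in $\R^2$ {\it regular} if the eigenvalues of its covariance matrix lie in $[1/K,K]$. Put
\[
w(x):=\e^{-|x|^2/(8K)},\qquad \|h\|_w^2:=\int_{\R^2}h(x)^2w(x)\dd x.
\]
The first lemma comes from differentiating the Gaussian density; see the Annexe.

\begin{lemma}\label{cov}
Let $U,V$ be regular and jointly Gaussian, let $Q:=\E UV^\top$, and let $g,h$ be bounded measurable functions on $\R^2$. With $C$ depending only on $K$:
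\begin{enumerate}
\item[(i)] $\E h(V)^2\le C\|h\|_w^2$ and $|\E h(U)-\E h(V)|\le C\|h\|_w\|\Cov U-\Cov V\|$;
\item[(ii)] $|\cov(g(U),h(V))|\le C\|g\|_w\|h\|_w\|Q\|^q$ holds for $q=1$, and also for $q=2$ if $h$ is even.
\end{enumerate}
\end{lemma}

Now let $V=(V_1,\dots,V_N)$ be a Gaussian vector in $(\R^2)^N$ whose components $V_k$ are regular. Its covariance matrix $\Gamma$, which may be singular, consists of the $2\times2$ blocks $\Gamma_{jk}:=\E V_jV_k^\top$.

Given an integer $m\ge1$, cut $\{1,\dots,N\}$ into groups of $m$ consecutive indices, the last one possibly shorter. Let $V'$ be independent of $V$ and consist of independent groups, each distributed as the corresponding group of $V$. Put $D:=\Gamma-\Cov V'$. Thus $D_{jk}=0$ if $j$ and $k$ lie in the same group, and $D_{jk}=\Gamma_{jk}$ otherwise. For bounded measurable $h$ write
\[
S_h(x):=\sum_{k=1}^N\big(h(x_k)-\E h(V_k)\big),\qquad x\in(\R^2)^N.
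\]

\begin{lemma}\label{comp}
Let $f\in C_c^\infty(\R^2)$ and $u\in\R$. With $C_f$ depending only on $f$ and $K$:
\begin{enumerate}
\item[(i)] if $f$ is even, then $\big|\E\e^{\ii uS_f(V)}-\E\e^{\ii uS_f(V')}\big|\le C_fu^2\|D\|\,\|\Gamma\|$;
\item[(ii)] if $0\le f\le1$, then $\E\e^{uS_f(V)}\le\exp\{C_fu^2N(1+\|\Gamma\|)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $V^s:=\sqrt s\,V+\sqrt{1-s}\,V'$ for $0\le s\le1$, and $F:=\e^{zS_f}$ for $z\in\mathbb C$. Gaussian integration by parts states that $\E[Y\Phi(Y)]=(\Cov Y)\,\E\nabla\Phi(Y)$ for any centered Gaussian vector $Y$ and any smooth $\Phi$ with bounded gradient. Applied to $V$ and to $V'$, it gives for $0<s<1$
\[
\frac{\mathrm d}{\mathrm ds}\E F(V^s)
=\frac12\E\Big[\nabla F(V^s)\cdot\Big(\frac V{\sqrt s}-\frac{V'}{\sqrt{1-s}}\Big)\Big]
=\frac12\E\tr\big(D\,\nabla^2F(V^s)\big).
\]
Here $\nabla^2F=F\cdot(z^2\nabla S_f\nabla S_f^\top+z\nabla^2S_f)$. The matrix $\nabla^2S_f$ vanishes outside the diagonal $2\times2$ blocks, and $D$ vanishes on them. Hence
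\begin{equation}\label{interp}
\frac{\mathrm d}{\mathrm ds}\E\e^{zS_f(V^s)}=\frac{z^2}2\,\E\big[\e^{zS_f(V^s)}\,G^\top DG\big],
\qquad G:=\big(\nabla f(V^s_k)\big)_{1\le k\le N}\in\R^{2N}.
\end{equation}

(i) Each $V^s_k$ has the law of $V_k$, and $\E V^s_j(V^s_k)^\top$ equals $\Gamma_{jk}$ or $s\Gamma_{jk}$. Since $\nabla f$ is odd, $\E G=0$. So $M:=\E GG^\top$ is the covariance matrix of $G$, and Lemma \ref{cov}(ii) with $q=1$ gives $\|M_{jk}\|\le C_f\|\Gamma_{jk}\|$ for all $j,k$.

Let $|D|$ be the symmetric matrix obtained from $D$ by replacing its eigenvalues by their absolute values. It has the same norm as $D$, and $|x^\top Dx|\le x^\top|D|x$ for all $x$. By the Cauchy--Schwarz inequality,
\[
\E|G^\top DG|\le\tr(|D|M)\le\|D\|\,\|M\|\le C_f\|D\|\,\|\Gamma\|.
\]
Now integrate \eqref{interp} over $s$, with $z=\ii u$.

(ii) Take $m=1$ and $z=u$. Then $S_f(V')$ is a sum of $N$ independent centered variables in $[-1,1]$, so by convexity $\E\e^{uS_f(V')}\le(\cosh u)^N\le\e^{u^2N/2}$. Also $|G^\top DG|\le\|D\|\,|G|^2\le C_fN\|\Gamma\|$. By \eqref{interp}, the derivative of $\log\E\e^{uS_f(V^s)}$ is therefore at most $C_fu^2N\|\Gamma\|$.
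\end{proof}

\begin{proposition}\label{array}
For each large $N$ let $V=(V_1,\dots,V_N)$ be as above, with $K$ fixed, and assume
\begin{equation}\label{decay}
\|\Gamma_{jk}\|\le CN^\theta(1+|j-k|)^{-\gamma}\qquad(1\le j,k\le N).
\end{equation}
Let $h:\R^2\to[0,1]$ be measurable.
\begin{enumerate}
\item[(i)] If $\theta=0$, $\gamma>1/2$, $h$ is even and $N^{-1}\var S_h(V)\to\sigma^2\ge0$, then $N^{-1/2}S_h(V)\tolaw\mathcal N(0,\sigma^2)$.
\item[(ii)] If $0\le\theta<\gamma$ and $h$ is continuous outside a closed set of Lebesgue measure zero, then $N^{-1}S_h(V)\to0$ a.s., whatever the dependence between different $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Take $m=[N^{1/4}]$. There are at most $N/m$ cuts between groups, and each separates at most $j$ pairs $(k,k+j)$. By \eqref{decay} and dominated convergence,
\begin{equation}\label{norms}
\|\Gamma\|^2\le CN,\qquad \|D\|^2\le CN\sum_{j\ge1}j^{-2\gamma}\min(1,j/m)=o(N).
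\end{equation}
For bounded even $g$, Lemma \ref{cov}(ii) with $q=2$ then gives
\begin{equation}\label{vars}
\var S_g(V)+\var S_g(V')\le CN\|g\|_w^2,\qquad
|\var S_g(V)-\var S_g(V')|\le C\|g\|_w^2\|D\|^2.
\end{equation}
Summing within groups, we see that $N^{-1/2}S_h(V')$ is a sum of independent centered variables bounded by $m/\sqrt N\to0$. Its variance tends to $\sigma^2$ by \eqref{norms} and \eqref{vars}. By Lindeberg's theorem, or trivially if $\sigma=0$, it converges in law to $\mathcal N(0,\sigma^2)$.

Let $f\in C_c^\infty(\R^2)$ be even. By \eqref{vars} with $g=h-f$ and by Lemma \ref{comp}(i),
\[
\big|\E\e^{\ii uS_h(V)/\sqrt N}-\E\e^{\ii uS_h(V')/\sqrt N}\big|
\le C|u|\,\|h-f\|_w+C_fu^2\frac{\|D\|\,\|\Gamma\|}N.
\]
The last term tends to zero by \eqref{norms}. The first can be made arbitrarily small: approximate $h$ in $L^2(w)$ by a function in $C_c^\infty$ and take its even part. So the two characteristic functions have the same limit.

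(ii) Choose $\kappa\in(\theta/\gamma,1)$. Use $\|\Gamma_{jk}\|\le2K$ when $|j-k|\le N^\kappa$, and \eqref{decay} otherwise. This gives $\|\Gamma\|^2\le C(N^{1+\kappa}+N^{2+2\theta-2\gamma\kappa})$, so $1+\|\Gamma\|\le CN^{1-\delta}$ for some $\delta>0$.

Fix $\varepsilon>0$. There are functions $f\in C_c^\infty$ with $0\le f\le h$ and $\|h-f\|_w$ arbitrarily small. (Cut $h$ off continuously near infinity and near the exceptional set, subtract a small constant, take the positive part, and mollify.) By Lemma \ref{cov}(i) we can thus arrange that $\E(h-f)(V_k)\le\varepsilon$ for all $k$ and $N$, and then $S_h\ge S_f-\varepsilon N$. Markov's inequality and Lemma \ref{comp}(ii) give
\[
\Prob\big(S_f(V)\le-\varepsilon N\big)\le\inf_{u>0}\exp\{-u\varepsilon N+C_fu^2N^{2-\delta}\}
=\exp\{-\varepsilon^2N^\delta/(4C_f)\}.
\]
By the Borel--Cantelli lemma, $\liminf N^{-1}S_h(V)\ge-2\varepsilon$ a.s. Let $\varepsilon\downarrow0$, and apply the result also to $1-h$, for which $S_{1-h}=-S_h$.
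\end{proof}

\section{Gaussian processes}\label{gauss}

\subsection{Assumptions}

Let $X=(X_t,\,t\in[0,1])$ be a centered Gaussian process, and put $\sigma^2_{p,n}(k):=\var\Delta^{p,n}_kX$. The following conditions are those of Bardet and Surgailis (2011). Throughout, $t\in(0,1)$ and the indices are restricted to values for which all times involved lie in $[0,1]$.

\begin{enumerate}
\item[{\bf(A.1)}] There are continuous functions $H:[0,1]\to(0,1)$ and $c:[0,1]\to(0,\infty)$ such that, for each integer $j\ge1$, the quantities
\begin{equation}\label{A1}
\sup_t\bigg|\frac{\E(X_{([nt]+j)/n}-X_{[nt]/n})^2}{(j/n)^{2H(t)}}-c(t)\bigg|
\quad\text{and}\quad
\sup_t\big|H(t+\tfrac1n)-H(t)\big|\log n
\end{equation}
tend to zero as $n\to\infty$.
\item[{\bf(A.1)$'$}] Condition (A.1) holds, and the quantities \eqref{A1} and $\sup_t|c(t+\frac1n)-c(t)|$ are $o(n^{-1/2})$.
\item[{\bf(A.2)$_p$}] For some $d>0$, $\gamma>1/2$ and $0\le\theta<\gamma/2$, and for all $n$ and $1\le k<j$,
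\begin{equation}\label{A2}
\big|\E[\Delta^{p,n}_kX\,\Delta^{p,n}_jX]\big|\le d\,\sigma_{p,n}(k)\,\sigma_{p,n}(j)\,n^\theta|j-k|^{-\gamma}.
\end{equation}
\end{enumerate}

To treat both theorems together, we write $\varepsilon_n$ for any quantity which, uniformly in $t$, is $o(1)$ under (A.1) and $o(n^{-1/2})$ under (A.1)$'$. Rescale $X$ near $t$ by
\[
Z_{n,t}(i):=c(t)^{-1/2}\,n^{H(t)}X_{([nt]+i)/n}.
\]
The next statement is a polarization of (A.1), carried out in the Annexe.

\begin{property}\label{tangent}
Under (A.1) or (A.1)$'$, for fixed integers $j,k\ge0$,
\[
\E[\Delta^p_jZ_{n,t}\,\Delta^p_kZ_{n,t}]=\E[\Delta^p_jB_{H(t)}\,\Delta^p_kB_{H(t)}]+\varepsilon_n.
\]
\end{property}

\subsection{Limit theorems}

\begin{theorem}\label{as}
Let $p\in\{1,2\}$ and assume (A.1). Assume also (A.2)$_p$, or only that \eqref{A2} holds for some $0\le\theta<\gamma$. Then
\[
R^{p,n}\longrightarrow\int_0^1\Lambda_p(H(t))\dd t\qquad\text{a.s.}
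\]
\end{theorem}

\begin{theorem}\label{clt}
Let $p\in\{1,2\}$ and assume (A.1)$'$ and (A.2)$_p$ with $\theta=0$. Then the series $\Sigma_p(H(t))$ converges absolutely and uniformly in $t\in(0,1)$, and \eqref{CLT} holds.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{as} and \ref{clt}]
Put $N:=n-p-1$ and
\[
U_{n,t}:=(\Delta^p_0Z_{n,t},\Delta^p_1Z_{n,t}),\qquad V_k:=U_{n,k/n}\quad(1\le k\le N).
\]
By scale invariance, $\psi(U_{n,t})=\eta_{[nt]}$ and $\psi(V_k)=\eta_k$.

\smallskip
{\it The array.} The stationary sequence $(\Delta^p_jB_H)_j$ has variance $1$ if $p=1$ and $4-4^H>0$ if $p=2$. Its covariance at lag $j$ is, up to sign, a difference of order $2p$ of $|j|^{2H}/2$, so it is $O(j^{2H-2p})$ and tends to zero. It follows that $|\rho_p(H)|<1$, since otherwise $\Delta^p_jB_H=\pm\Delta^p_0B_H$ for every $j$. Thus $\Cov W_0^{H(t)}$ is nonsingular and continuous in $t\in[0,1]$. By compactness and Property \ref{tangent}, there is a $K$ for which all $W^{H(t)}_0$ are regular, and so are all $U_{n,t}$ for large $n$.

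Each entry of $\Gamma_{jk}$ is then bounded by $K$ times the absolute correlation of two increments whose indices differ by at least $|j-k|-1$. So \eqref{A2} gives \eqref{decay} for $|j-k|\ge2$. For $|j-k|\le1$, \eqref{decay} follows from $\|\Gamma_{jk}\|\le2K$.

\smallskip
{\it The mean.} By Property \ref{tangent} and Lemma \ref{cov}(i), $\E\eta_{[nt]}=\Lambda_p(H(t))+\varepsilon_n$. Hence
\[
\frac1N\sum_{k=1}^N\E\eta_k=\frac nN\int_{1/n}^{(N+1)/n}\E\eta_{[nt]}\dd t=\int_0^1\Lambda_p(H(t))\dd t+\varepsilon_n.
\]
Since $0\le\eta_k\le1$, the statistic $R^{p,n}$ differs from $N^{-1}\sum_{k=1}^N\eta_k$ by at most $1/N$. Therefore
\begin{equation}\label{reduce}
\Big|R^{p,n}-\int_0^1\Lambda_p(H(t))\dd t-\frac{S_\psi(V)}N\Big|\le\varepsilon_n
\end{equation}
with $\varepsilon_n$ nonrandom. Theorem \ref{as} now follows from Proposition \ref{array}(ii).

\smallskip
{\it The variance.} Under the assumptions of Theorem \ref{clt}, write
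\[
\frac{\var S_\psi(V)}N=\frac nN\sum_{j\in\Z}\int_0^1\cov(\eta_{[nt]},\eta_{[nt]+|j|})\,\mathbf 1\big(1\le[nt]\le N-|j|\big)\dd t.
\]
By Lemma \ref{cov}(ii) and \eqref{decay}, the integrand is bounded in absolute value by $C(1+|j|)^{-2\gamma}$, which is summable. For fixed $t$, Property \ref{tangent} shows that the finite dimensional laws of the Gaussian sequence $(\Delta^p_iZ_{n,t})_{i\ge0}$ converge to those of $(\Delta^p_iB_{H(t)})_{i\ge0}$. As $\psi$ is bounded, scale invariant and continuous off the origin, the integrand tends to $\cov(\psi(W_0^{H(t)}),\psi(W_j^{H(t)}))$. This limit obeys the same bound, which proves the claim about $\Sigma_p$. By dominated convergence,
\[
N^{-1}\var S_\psi(V)\longrightarrow\int_0^1\Sigma_p(H(t))\dd t.
\]
Proposition \ref{array}(i) and \eqref{reduce}, where now $\sqrt n\,\varepsilon_n\to0$, give \eqref{CLT}.
\end{proof}

\begin{remark}
For $p=1$ the original statement also requires $\sup_tH(t)<3/4$. We did not use this, and it follows from the other assumptions. Indeed, by Property \ref{tangent} the bound \eqref{A2} with $\theta=0$ passes to the increments of $B_{H(t)}$. If $H(t)>1/2$, their correlations are of exact order $j^{2H(t)-2}$, so $H(t)\le1-\gamma/2$.
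\end{remark}

\subsection{Examples}

\begin{example}
{\it Fractional Brownian motion.} For $X=B_H$, condition (A.1)$'$ holds with $c\equiv1$, and \eqref{A2} holds with $\theta=0$ and $\gamma=2p-2H$. So \eqref{CLT} holds for $H<3/4$ if $p=1$, and for all $H$ if $p=2$. Theorem \ref{as} applies for all $H\in(0,1)$ in both cases. For comparison, Bardet and Surgailis (2011, Example 4.1) verify (A.2)$_1$ for $H<7/8$.
\end{example}

\begin{example}
{\it Zero crossings.} Bardet and Surgailis (2011, Remark 1.1) also suggest the function $\psi_0(x_1,x_2)=\mathbf 1(x_1x_2\ge0)$. It is even, scale invariant and continuous off the axes. The proof above therefore applies unchanged, with $\psi_0$ in place of $\psi$ in \eqref{R} and \eqref{LS}.
\end{example}

\section{Diffusions}\label{diffu}

Theorem 3.1 of Bardet and Surgailis (2011) concerns an It\^o process
\[
X_t=X_0+\int_0^ta_s\dd B(s)+\int_0^tb_s\dd s.
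\]
Here $B$ is a Brownian motion for a filtration $(\mathcal F_t)$, and $a,b$ are adapted with $\int_0^1(a_s^2+|b_s|)\dd s<\infty$ a.s. Write $\E_t:=\E[\,\cdot\,|\mathcal F_t]$. Their theorem is the case $\beta=1/3$ of the next one. We keep their martingale decomposition and replace their perturbation lemma by the pointwise bound \eqref{holder}.

\begin{theorem}
Suppose there are random variables $K_1,K_2\in(0,\infty)$ such that, for all small $h>0$ and all $0\le t\le1-h$, almost surely
\[
|a_t|\ge K_1,\qquad \E_tb_{t+h}^2\le K_2,\qquad \E_t(a_{t+h}-a_t)^2\le K_2h.
\]
Then $R^{p,n}-\Lambda_p(1/2)=O(n^{-\beta})$ a.s., for $p=1,2$ and every $\beta\in(0,1/2)$.
\end{theorem}

\begin{proof}
Let $|x|_1:=|x_1|+|x_2|$. From the identity
\[
|x|_1\big(\psi(y)-\psi(x)\big)=|y_1+y_2|-|x_1+x_2|+\psi(y)\big(|x|_1-|y|_1\big)
\]
we obtain, for $x\ne0$,
\begin{equation}\label{holder}
|\psi(y)-\psi(x)|\le\min\big(1,\,2|y-x|_1/|x|_1\big)\le C|y-x|^{2\beta}|x|^{-2\beta}.
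\end{equation}
Let $t=k/n$ and write
\[
\sqrt n\,a_t^{-1}\big(\Delta^{p,n}_kX,\Delta^{p,n}_{k+1}X\big)=W+\xi,\qquad
W:=\sqrt n\,\big(\Delta^{p,n}_kB,\Delta^{p,n}_{k+1}B\big).
\]
The vector $W$ is independent of $\mathcal F_t$ and has the nondegenerate law of $W_0^{1/2}$. In particular $\E|W|^{-4\beta}<\infty$, because $4\beta<2$. By the It\^o isometry and the Cauchy--Schwarz inequality, for large $n$,
\[
\E_t|\xi|^2\le\frac{Cn}{a_t^2}\int_t^{t+(p+1)/n}\Big(\E_t(a_s-a_t)^2+\frac1n\E_tb_s^2\Big)\dd s\le\frac{CK_2}{K_1^2\,n}.
\]
Now \eqref{holder}, with the inequalities of Cauchy--Schwarz and Jensen, gives
\[
|\E_{k/n}\eta_k-\Lambda_p(1/2)|\le C(\E_t|\xi|^2)^\beta=O(n^{-\beta})\qquad\text{a.s., uniformly in }k.
\]
Along each residue class of $k$ modulo $3$, the variables $\eta_k-\E_{k/n}\eta_k$ are martingale differences bounded by $1$. By the inequality of Azuma (1967), a sum of at most $n$ such differences exceeds $x$ in absolute value with probability at most $2\e^{-x^2/(2n)}$. Take $x=n^{1-\beta}$ and apply the Borel--Cantelli lemma.
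\end{proof}

\section{Annexe: proofs}\label{annexe}

\subsection*{\it Proof of Lemma \ref{cov}}

For $\nu=2,4$, let $\mathcal K_\nu$ be the compact convex set of symmetric $\nu\times\nu$ matrices with eigenvalues in $[1/(2K),2K]$. Consider the density
\[
\varphi_A(x)=(2\pi)^{-\nu/2}(\det A)^{-1/2}\exp(-x^\top A^{-1}x/2).
\]
For $A\in\mathcal K_\nu$, this density and its first two derivatives with respect to $A$ are bounded by
\[
C(1+|x|^4)\,\e^{-|x|^2/(4K)}\le C\e^{-|x|^2/(8K)}.
\]
With $\nu=2$, this bound and the mean value theorem give (i).

If $\|Q\|>1/(2K)$, then (ii) follows from (i) and the Cauchy--Schwarz inequality. Otherwise
\[
A_s:=\begin{pmatrix}\Cov U&sQ\\ sQ^\top&\Cov V\end{pmatrix}\in\mathcal K_4\qquad(|s|\le1).
\]
Put $J(s):=\iint g(x)h(y)\varphi_{A_s}(x,y)\dd x\dd y$, so that $\cov(g(U),h(V))=J(1)-J(0)$. Differentiating under the integral, for $q=1,2$ we get
\[
|J^{(q)}(s)|\le C\|Q\|^q\int|g|w\int|h|w\le C\|Q\|^q\|g\|_w\|h\|_w.
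\]
This proves (ii) for $q=1$. If $h$ is even, the substitution $y\mapsto-y$ shows that $J$ is even. Then $J'(0)=0$, and Taylor's formula proves (ii) for $q=2$.\hfill$\Box$

\subsection*{\it Proof of Property \ref{tangent}}

Fix integers $0\le i<l$ and put $t':=t+i/n$, so that $[nt']=[nt]+i$. By the triangle inequality, $(H(t')-H(t))\log n=\varepsilon_n$ and $c(t')-c(t)=\varepsilon_n$; under (A.1) the second relation is the uniform continuity of $c$. Use \eqref{A1} at $t'$. Since $\inf c>0$,
\[
\E\big(Z_{n,t}(l)-Z_{n,t}(i)\big)^2=\frac{c(t')+\varepsilon_n}{c(t)}\,n^{2H(t)-2H(t')}(l-i)^{2H(t')}=(l-i)^{2H(t)}+\varepsilon_n.
\]
The main term equals $\E(B_{H(t)}(l)-B_{H(t)}(i))^2$. If $(u_i)$ and $(v_l)$ are finite sequences, each with sum zero, then
\[
\Big(\sum_iu_iZ(i)\Big)\Big(\sum_lv_lZ(l)\Big)=-\frac12\sum_{i,l}u_iv_l\big(Z(l)-Z(i)\big)^2.
\]
Apply this to the coefficients of $\Delta^p_j$ and $\Delta^p_k$, for $Z=Z_{n,t}$ and for $Z=B_{H(t)}$, and take expectations.\hfill$\Box$

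\subsection*{\it Computation of $\lambda(r)$}

Let $U_1,U_2$ be jointly Gaussian standard normal variables with correlation $r\in(-1,1)$. Then $U_1+U_2$ and $U_1-U_2$ are independent, and $|U_1|+|U_2|=\max(|U_1+U_2|,|U_1-U_2|)$. Hence $\psi(U_1,U_2)=\min(1,a|T|)$, where $a:=\sqrt{(1+r)/(1-r)}$ and $T$ is standard Cauchy. (Kubilius and Skorniakov, 2016, use a related Cauchy representation.) Thus
\[
\E\psi(U_1,U_2)=\frac2\pi\int_0^\infty\frac{\min(1,ax)}{1+x^2}\dd x=\frac2\pi\arctan a+\frac a\pi\log(1+a^{-2}).
\]
This is \eqref{lambda}, because $2\arctan a=\arccos(-r)$ and $1+a^{-2}=2/(1+r)$.\hfill$\Box$

\end{document}
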